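\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Optimal Tail Bounds for Lipschitz Functions on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a uniformly random integer-valued $M$-Lipschitz function on an $n$-vertex bounded-degree expander, with no restriction on $M$ or on the strength of the expansion. We prove that its value at a vertex $v$ differs from its median by more than $tM+C(M+\log\log n)$ with probability at most $\exp(-|B(v,t)|)$. The exponent has the optimal order. So does the term $\log\log n$: we construct expanders on which the tail bound of Peled, Samotij and Yehudayoff fails, and the height at one vertex is not even tight. This term is absent for real-valued functions and on random $d$-regular graphs. On the latter, the range is $2M\log_{d-1}\log n+O(M)$ for every fixed $d\ge3$ and every $M$.
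\end{abstract}

\section{Introduction}

In this work we determine how unlikely it is for a random Lipschitz function on an expander to stray from its typical level. A function on the vertices of a graph is \emph{$M$-Lipschitz} if its values at adjacent vertices differ by at most $M$. We choose an integer-valued such function $f$ uniformly at random, subject to vanishing at a given vertex.

Peled, Samotij and Yehudayoff~\cite{PSY} studied this model on \emph{$\lambda$-expanders}, the $d$-regular $n$-vertex graphs with $|e(S,T)-\frac dn|S||T||\le\lambda\sqrt{|S||T|}$ for all vertex sets $S,T$. Suppose that $\lambda\le d/(32(M+1)\log(9Md^2))$. Their main theorem states that $f$ has a \emph{phase}, an interval of $M+1$ integers containing most of its values, such that
\begin{equation}\label{eq:PSY}
\P\big(\mathrm{dist}(f(v),\mathrm{phase}(f))>(t-1)M\big)\le\exp\Big(-\frac{|B(v,t)|}{5(M+1)}\Big),
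\end{equation}
where $B(v,t)$ is the ball of radius $t$ about $v$. Hence the range of $f$ is typically $O(M\log\log n)$. They asked what happens for $\lambda$ close to $d$, for small $d$, for large $M$, and for real-valued functions.

Krueger, Li and Park~\cite{KLP} obtained similar bounds when $\lambda\le d/5$ and $M\le\min\{cd^{3/2}/(\lambda\log d),(\log n)^C\}$. For the related model of $\Z$-homomorphisms, Dong and Park~\cite{DP} bounded the range by $O(\log\log n)$ when the second eigenvalue is at most $(1-\delta)d$ and $d$ is large in terms of $\delta$. In the other direction, I\c{s}\i k and Park~\cite{IP}, extending~\cite{BYY}, showed that the range is typically at least about $Mr/2$ if all balls of radius $r$ have at most $c\log n$ vertices. On trees with zero boundary values, upper bounds are known for all $M$~\cite{PSY2,HS}.

Our results cover every bounded-degree expander and every $M$. The exponent in \eqref{eq:PSY} can always be improved to $|B(v,t)|$, at the price of increasing the deviation by $O(M+\log\log n)$. One would like to remove the $\log\log n$, and so extend \eqref{eq:PSY} to all expanders. We show that this is impossible in general, and possible for random regular graphs and for real-valued functions.

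\subsection{$M$-Lipschitz functions}

\begin{defn}[Expander]
Let $d\ge3$ and $0<h\le1$. A graph $G=(V,E)$ with $n\ge3$ vertices is a \emph{$(d,h)$-expander} if its maximum degree is at most $d$ and every $A\subseteq V$ with $|A|\le n/2$ has at least $h|A|$ neighbors outside $A$.
\end{defn}

A $d$-regular graph with second eigenvalue $\lambda_2<d$ is a $(d,h)$-expander with $h=(d-\lambda_2)/2d$, see~\cite{HLW}. So is a $\lambda$-expander with $\lambda<d/2$, with $h=1/2-\lambda/d$. Unless stated otherwise, $C$ and $c$ denote positive constants which \emph{depend only on $d$ and $h$} and may change between appearances.

\begin{defn}[Random Lipschitz function]
For a positive integer $M$, let $\Lip_{v_0}(G;M)$ be the set of $M$-Lipschitz $f\colon V\to\Z$ with $f(v_0)=0$. We write $f\in_R\Lip_{v_0}(G;M)$ for a uniformly random element. A \emph{median} of $f$ is a real number $\mu$ such that each of $f\le\mu$ and $f\ge\mu$ holds on at least $n/2$ vertices. The midpoint of the interval of medians is denoted by $\med(f)$.
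\end{defn}

In the setting of \eqref{eq:PSY}, the median lies between the endpoints of the phase. Our main result says that keeping $f$ high on a set has a cost proportional to the size of the set.

\begin{thm}\label{thm:sets}
Let $G$ be a $(d,h)$-expander, $M\ge1$ and $f\in_R\Lip_{v_0}(G;M)$. For every non-empty $S\subseteq V$,
\[
\P\Big(\min_Sf>\med(f)+C\Big(M+\log\log\frac{3n}{|S|}\Big)\Big)\le\frac12e^{-|S|}.
\]
\end{thm}

Taking $S$ to be a ball gives the first half of the next theorem.

\begin{thm}\label{thm:tail}
In the same setting, for every $v\in V$ and every integer $t\ge0$,
\begin{equation}\label{eq:upper}
\P\big(|f(v)-\med(f)|>tM+C(M+\log\log n)\big)\le e^{-|B(v,t)|}.
\end{equation}
If $|B(v,t)|\le cn$, then also
\begin{equation}\label{eq:lower}
\P\big(|f(v)-\med(f)|>tM\big)\ge e^{-C|B(v,t)|}.
\end{equation}
\end{thm}

Some comments are in order.
\begin{enumerate}[(1)]
\item Changing $t$ by a constant changes $|B(v,t)|$ by at most a constant factor. Thus for $M\ge\log\log n$ the probability in \eqref{eq:lower} is $\exp(-\Theta(|B(v,t)|))$, provided $t\ge C$ and $|B(v,t)|\le cn$.
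\item In Theorem~\ref{thm:sets} and in \eqref{eq:upper}, the proof gives $C=O_h(d)$.
\item The bounds of \cite{PSY,KLP} have no term $\log\log n$. Under their hypotheses on $\lambda$ and $M$, they are therefore not implied by \eqref{eq:upper}.
\end{enumerate}

At a typical vertex, and hence at every vertex of a vertex-transitive graph, the dependence on $n$ can be removed.

\begin{cor}\label{cor:typical}
In the same setting, with $b_t=\min_v|B(v,t)|$,
\[
\frac1n\sum_{v\in V}\P\big(|f(v)-\med(f)|>t(M+C)+CM\big)\le e^{-b_t}.
\]
\end{cor}

Let $r(v)$ be the least $t$ with $|B(v,t)|\ge\log n$. Let $r_-$ and $r_+$ be the minimum and maximum of $r(v)$. Both are of order $\log\log n$.

\begin{cor}\label{cor:range}
In the same setting, with probability at least $1-n^{-2}$,
\[
2Mr_--CM\le\max f-\min f\le2Mr_++C(M+\log\log n).
\]
\end{cor}

For fixed $G$ and $M\to\infty$, the function $f/M$ converges in distribution to a uniformly random real-valued $1$-Lipschitz function vanishing at $v_0$, see~\cite{PSY2}. Our constants do not depend on $M$, so we may pass to this limit.

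\begin{cor}\label{cor:real}
Let $f$ be a uniformly random real-valued $1$-Lipschitz function on a $(d,h)$-expander, with $f(v_0)=0$. Then $\P(|f(v)-\med(f)|>t+C)\le e^{-|B(v,t)|}$ for all $v$ and all integers $t\ge0$. With probability at least $1-n^{-2}$, we have $2r_--C\le\max f-\min f\le2r_++C$.
\end{cor}

\subsection{An expander with large fluctuations}

The bound \eqref{eq:PSY} does not extend to all expanders, even with different constants.

\begin{thm}\label{thm:example}
There are absolute constants $d$, $\lambda<d$ and $c>0$, and arbitrarily large $d$-regular graphs $G$ whose non-trivial eigenvalues lie in $[-\lambda,\lambda]$, with the following property. For some vertex $v$, a function $f\in_R\Lip_{v_0}(G;1)$ satisfies
\begin{gather*}
\P\big(|f(v)-\med(f)|\ge c\sqrt{\log\log n}\big)\ge c,\\
\P\big(f(v)-\med(f)\ge c\log\log n\big)\ge1/\log n.
\end{gather*}
\end{thm}

For $t=\lfloor\frac c2\log\log n\rfloor$, the ball $B(v,t)$ has $(\log n)^{\Omega(1)}$ vertices. Hence the second inequality shows that $\log\log n$ cannot be replaced by $o(\log\log n)$ in \eqref{eq:upper}.

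\subsection{Random regular graphs}

Fix $d\ge3$. By Friedman's theorem~\cite{Fr}, there is $h=h(d)>0$ such that a uniformly random $d$-regular graph on $n$ vertices is a $(d,h)$-expander with probability tending to $1$. On such a graph no correction is needed.

\begin{thm}\label{thm:random}
Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, let $M\ge1$ and, given a connected $G$, let $f\in_R\Lip_{v_0}(G;M)$. For every vertex $v$ and integer $k\ge2$, the following event has probability at most $e^{-k}$: the graph $G$ is a $(d,h)$-expander, and $v$ lies in a connected set of $k$ vertices on which $f>\med(f)+CM$.
\end{thm}

\begin{cor}\label{cor:random}
For every fixed $d\ge3$ and every $M=M(n)\ge1$, with probability tending to $1$ over $G$ and $f$,
\[
\big|\max f-\min f-2M\log_{d-1}\log n\big|\le CM.
\]
\end{cor}

\subsection{Proof idea}

Suppose that $f\ge0$ on $S$, and fix a level $s<-M$. Given $|f-s|$, the signs of $f-s$ are constant on certain clusters, and are independent on the clusters that avoid $S$. This is the reflection representation of random surfaces, for which we refer to Cohen-Alloro and Peled~\cite{CP}. It is closely related to Sheffield's cluster swapping~\cite{Sh}. We follow the union $X_s$ of the clusters that meet $S$ as $s$ decreases.

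Let $W$ be a large set within distance $r$ of $X_s$. If most of $W$ lies in small clusters at a lower level $\ell$, then the average of $f$ on $W$ is very close to $\ell$. This cannot hold for two different levels. On the other hand, large clusters near $X_s$ are very likely to be absorbed when the level is lowered. We show this by sprinkling, in the spirit of the proof by Alon, Benjamini and Stacey~\cite{ABS} that percolation on an expander has at most one giant component. The use of local changes to compare pivotal probabilities goes back to Aizenman and Grimmett~\cite{AG}.

It follows that lowering the level by $3\sigma M$ multiplies $|X_s|$ by about $\sigma(1+h)^r/r$. If $|X_s|=e^x|S|$, we can afford $r$ and $\log(1/\sigma)$ to be small multiples of $x$. So $x$ grows geometrically, and the decrements $\sigma M$ sum to $O(M)$. The term $\log\log n$ counts the steps, since each decrement must be rounded up to an integer.

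\subsection{Readers' guide}

Section~\ref{sec:prelim} collects basic facts on expanders and reflections. Section~\ref{sec:main} proves the upper bounds, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:example} contains the construction for Theorem~\ref{thm:example}, and Section~\ref{sec:random} treats random regular graphs. Section~\ref{sec:sum} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $B(A,r)$ for the set of vertices within distance $r$ of $A$. If the maximum degree is at most $d$, then $|B(v,r)|\le(d+1)^r\le2^{dr}$, and each vertex lies in at most $d^{2k}$ connected sets of size $k$ \cite[Lemma~2.1]{PSY}. The events in our theorems are unchanged when a constant is added to $f$. We may therefore view $f$ as a uniformly random \emph{class} of functions modulo constants, and normalize it as convenient.

\subsection{Expanders}

The following facts are standard.

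\begin{lemma}[growth and concentration]\label{lem:exp}
Let $G$ be a $(d,h)$-expander and $r\ge0$ an integer.
\begin{enumerate}[(i)]
\item If $|B(A,r)|\le n/2$, then $|B(A,r)|\ge(1+h)^r|A|$.
\item If $\mu$ is a median of an $M$-Lipschitz function $f$, then each of the sets $\{f>\mu+rM\}$ and $\{f<\mu-rM\}$ has at most $(1+h)^{-r}n/2$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by induction on $r$. For (ii), the set $A=\{f>\mu+rM\}$ satisfies $B(A,r)\subseteq\{f>\mu\}$, so (i) applies. The other set is symmetric.
\end{proof}

\subsection{Reflections}

For a real function $b$ on $V$, call an edge $uw$ \emph{$b$-open} if $b(u)+b(w)>M$. The \emph{$b$-clusters} are the components of the graph on $V$ formed by the $b$-open edges. They can only grow when $b$ increases.

\begin{lemma}[reflection]\label{lem:refl}
Let $s\in\frac12\Z$, $a\colon V\to(s+\Z)\cap[0,\infty)$ and $\varepsilon\colon V\to\{\pm1\}$. Then $s+\varepsilon a$ is $M$-Lipschitz if and only if $a$ is $M$-Lipschitz and $\varepsilon$ is constant on every $a$-cluster.
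\end{lemma}
\begin{proof}
Along an edge $uw$, the function $s+\varepsilon a$ changes by $|a(u)-a(w)|$ if the signs agree, and by $a(u)+a(w)$ if they differ.
\end{proof}

Suppose that $f$ is prescribed on a set $S$, possibly empty, with all prescribed values on one side of $s$. By the lemma, each $M$-Lipschitz $a$ as above with the correct values on $S$ equals $|f-s|$ for exactly $2^{k(a)}$ functions $f$. Here $k(a)$ is the number of \emph{free} clusters, those $a$-clusters which avoid $S$ and on which $a\ne0$. (A vertex with $a=0$ is a cluster by itself.) For uniformly random $f$, the signs of the free clusters are independent and uniform given $a$.

When $s\in\Z+\frac12$, we have $a\ge\frac12$ everywhere. This gives two further properties.
\begin{enumerate}
\item[(R1)] Changing $a$ at one vertex changes $k(a)$ by at most $d$.
\item[(R2)] Increasing $a$ at one vertex to a value at most $M+\frac12$ keeps $a$ $M$-Lipschitz.
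\end{enumerate}

\section{Lipschitz functions}\label{sec:main}

Let $G$ be connected with maximum degree at most $d$, and fix a non-empty $S\subseteq V$. We take $v_0\in S$, condition on $f|_S$, and translate so that $\min_Sf=0$. All estimates up to the end of the proof of Theorem~\ref{thm:sets} are uniform in this conditioning. Expansion is not used until Section~\ref{sec:iterate}.

\subsection{The sets $X_s$}

A \emph{level} is a number $s\in\Z+\frac12$ with $s<-M$. Let $K(b)$ be the union of the $b$-clusters that meet $S$, and put $X_s=K(|f-s|)$.

\begin{claim}\label{cl:X}
Let $s$ and $s+j$ be levels, with $j\ge0$, and let $a=|f-s|$.
\begin{enumerate}[(i)]
\item We have $f>s$ on $X_s$, and $X_{s+j}=K(a-j)\subseteq X_s$.
\item Every $|f-(s-j)|$-cluster on which $f<s-j$ lies in an $(a-j)$-cluster.
\item We have $|f-s|<rM$ on $B(X_s,r)\setminus X_s$.
\end{enumerate}
\end{claim}
\begin{proof}
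An edge $uw$ is $(a-j)$-open exactly when $f(u)+f(w)>2(s+j)+M$ or $f(u)+f(w)<2(s-j)-M$. In the first case $f>s+j$ at both ends, and in the second $f<s-j$ at both ends. So an open path from $S$ uses only edges of the first kind. This gives (i) and (ii).

If $u\notin X_s$ has a neighbor $x\in X_s$, then $f(x)-M\le f(u)\le2s+M-f(x)$, so $|f(u)-s|<M$. Part (iii) follows.
\end{proof}

In the next two subsections, $r\ge1$ and $1\le\Delta\le M$ are integers, $m\ge1$ is real, and
\[
\sigma=\Delta/M,\qquad L=2^{6dr}/\sigma.
\]
A cluster is \emph{large} if it has at least $L$ vertices.

\subsection{Absorbing large clusters}

\begin{lemma}[sprinkling]\label{lem:sprinkle}
Let $s$ be a level and $a=|f-s|$. Let $\cE$ be the event that at least $2m$ vertices of $B(K(a-\Delta),r)$ lie in large $(a-\Delta)$-clusters. Then
\[
\P\big(\cE\text{ and }|K(a)|<m\big)\le e^{-m/L}.
\]
\end{lemma}
\begin{proof}
Let $Q\subseteq V$ contain each vertex independently with probability $\tau\in[0,\frac12]$, independently of $a$. Put $b=a-\Delta\one_Q$ and
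\[
\Phi(a,Q)=e^{-|K(b)|/L}\,\one_{\{|K(b)|<m\}},\qquad F(\tau)=\E[\one_\cE\Phi].
\]
The event $\cE$ is increasing in $a$, and $\Phi$ is a decreasing function of $b$. Differentiating the polynomial $F$ gives
\[
F'(\tau)=\sum_{u\in V}I_u,\qquad I_u=\E\big[\one_\cE\big(\Phi(a,Q\cup\{u\})-\Phi(a,Q\setminus\{u\})\big)\big]\ge0.
\]
We shall prove that $F'\ge(4m/L)F$. As $F(\frac12)\le1$, this yields $F(0)\le e^{-2m/L}$. The lemma follows because $F(0)\ge e^{-m/L}\,\P(\cE\text{ and }|K(a)|<m)$.

\medskip\noindent\textbf{Raising a vertex.}
Let $T_u$ act on pairs $(a,Q)$ by removing $u$ from $Q$ and replacing $a(u)$ with $\max\{a(u),M+1-a(u)\}$. It does not change $a$ if $u\in S$, since then $a(u)>M$. The map $T_u$ is at most $4$-to-$1$. By (R1), (R2) and $\tau\le\frac12$, it reduces the probability of a pair by a factor of at most $2^d$. Hence
\begin{equation}\label{eq:T}
\E[\Psi\circ T_u]\le2^{d+2}\,\E[\Psi]\qquad\text{for every }\Psi\ge0.
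\end{equation}
We claim that
\begin{equation}\label{eq:D}
\E\big[\one_\cE(\Phi-\Phi\circ T_u)\big]\le2^{d+1}\sigma^{-1}I_u.
\end{equation}
Removing $u$ from $Q$ contributes at most $I_u$ to the left side. To bound the contribution of then raising $a(u)$, where $u\notin S$, condition on $a$ and $Q$ off $u$. Let $\phi(y)$ be the value of $\Phi$ when $b(u)=y$, and let $p(y)$ be the conditional probability of $\cE\cap\{a(u)=y\}$. By (R1), (R2) and the monotonicity of $\cE$,
\[
p(x)\le2^dp(y)\qquad\text{for }\tfrac12\le x\le y\le M+\tfrac12.
\]
With $x,y,z$ ranging over positive half-integers, the contribution is
\[
\sum_{x<M+1-x}p(x)\big(\phi(x)-\phi(M+1-x)\big)=\sum_{z=3/2}^{M+1/2}\big(\phi(z-1)-\phi(z)\big)\sum_{\substack{x<z\\ x\le M+1-z}}p(x).
\]
The inner sum has at most $j=M+\frac32-z\le M$ terms. There are $\min\{\Delta,j\}\ge\sigma j$ values $y\in[z,z+\Delta)$ with $y\le M+\frac12$. So the inner sum is at most $2^d\sigma^{-1}\sum_{z\le y<z+\Delta}p(y)$, and the contribution is at most
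\[
2^d\sigma^{-1}\sum_yp(y)\big(\phi(y-\Delta)-\phi(y)\big).
\]
This has expectation $2^d\sigma^{-1}I_u$, which proves \eqref{eq:D}.

\medskip\noindent\textbf{Opening a path.}
For each ordered pair of vertices at distance at most $r$, fix a shortest path between them, and let $\Gamma$ be the family of these paths. For $\gamma=(u_0,\dots,u_j)\in\Gamma$, put $T_\gamma=T_{u_j}\circ\dots\circ T_{u_0}$. Since $\cE$ is increasing, telescoping gives
\[
\one_\cE(\Phi-\Phi\circ T_\gamma)\le\sum_{i=0}^j\big[\one_\cE(\Phi-\Phi\circ T_{u_i})\big]\circ T_{u_{i-1}}\circ\dots\circ T_{u_0}.
\]
Each vertex lies on at most $2^{2dr}$ paths of $\Gamma$. By \eqref{eq:T}, \eqref{eq:D} and $d\ge3$,
\begin{equation}\label{eq:paths}
\sum_{\gamma\in\Gamma}\E\big[\one_\cE(\Phi-\Phi\circ T_\gamma)\big]\le2^{2dr+(d+2)r+d+1}\sigma^{-1}F'\le2^{5dr}\sigma^{-1}F'.
\end{equation}

Now suppose that $\cE$ holds and $\Phi>0$. Since $b\ge a-\Delta$ and $|K(b)|<m$, at least $m$ vertices $y\in B(K(b),r)\setminus K(b)$ lie in large $b$-clusters. For each such $y$, take a path $\gamma\in\Gamma$ from $K(b)$ to $y$. After applying $T_\gamma$ we have $b\ge(M+1)/2$ on $\gamma$, so $\gamma$ is open and $K(b)$ has gained at least $L$ vertices. Thus $\Phi\circ T_\gamma\le\Phi/e$ for at least $m$ paths, and the left side of \eqref{eq:paths} is at least $mF/2$. Therefore $F'\ge2^{dr}mF/(2L)\ge4mF/L$.
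\end{proof}

\subsection{Growth of $X_s$}

\begin{prop}\label{prop:growth}
For every level $s$,
\[
\P\big(|B(X_s,r)|\ge100rm/\sigma\text{ and }|X_{s-3\Delta}|<m\big)\le8\exp\big(-\sigma^22^{-7dr}m\big).
\]
\end{prop}
\begin{proof}
The event in question implies that $|B(X_s,r)|\ge100rm/\sigma$ and $|X_s|<m$. Whenever these two conditions hold, choose a set $W\subseteq B(X_s,r)\setminus X_s$ of size $N=\lceil90rm/\sigma\rceil$, by a rule depending only on $X_s$. The events below include the requirement that $W$ is defined.

Let $\ell\in\{s-2\Delta,s-3\Delta\}$. By Claim~\ref{cl:X}, the function $|f-\ell|$ determines $W$, and $|f-\ell|\le4rM$ on $W$. Split $W\setminus X_\ell$ into the set $W'_\ell$ of vertices in large $|f-\ell|$-clusters and the remainder $W''_\ell$.

\medskip\noindent\textbf{Large clusters.}
We claim that
\begin{equation}\label{eq:large}
\P\big(|X_\ell|<m\text{ and }|W'_\ell|\ge4m\big)\le2e^{-m/L}.
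\end{equation}
This event is determined by $|f-\ell|$. Given that it holds, the symmetry of the free signs shows that, with probability at least $\frac12$, at least $2m$ vertices of $W'_\ell$ have $f<\ell$.

In that case put $a=|f-(\ell+\Delta)|$. By Claim~\ref{cl:X}, these vertices lie in large $(a-\Delta)$-clusters, and they are within distance $r$ of $X_s\subseteq X_{\ell+2\Delta}=K(a-\Delta)$. Moreover, $|K(a)|\le|X_\ell|<m$. So Lemma~\ref{lem:sprinkle}, applied at level $\ell+\Delta$, gives \eqref{eq:large}.

\medskip\noindent\textbf{Small clusters.}
Given $|f-\ell|$, the sum $\Sigma_\ell=\sum_{u\in W''_\ell}(f(u)-\ell)$ has the form $\sum_i\varepsilon_ic_i$ with independent uniform signs $\varepsilon_i$. Here $0\le c_i\le4rML$ and $\sum_ic_i\le4rMN$. By Hoeffding's inequality,
\begin{equation}\label{eq:small}
\P\big(|\Sigma_\ell|>\Delta N/4\big)\le2\exp\Big(-\frac{\sigma^2N}{512r^2L}\Big)\le2\exp\Big(-\frac{\sigma m}{6rL}\Big).
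\end{equation}

Suppose that the event in the proposition holds, but none of the four events in \eqref{eq:large} and \eqref{eq:small} does. For both values of $\ell$ we then have $|W\setminus W''_\ell|<5m$, and so
\[
\Big|\sum_{u\in W}(f(u)-\ell)\Big|\le20rMm+\Delta N/4.
\]
The two sums differ by exactly $\Delta N$. This forces $N\le80rm/\sigma$, a contradiction. Since $6r\le2^{dr}$, each of the four events has probability at most $2\exp(-\sigma^22^{-7dr}m)$.
\end{proof}

\subsection{Deriving the upper bounds}\label{sec:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $\eta=\log(1+h)$, $\beta=1/(40d)$ and $\alpha=\beta\eta/3$. Fix $z_*\ge1/\alpha$ such that $e^{\alpha z}\ge200\beta z$ for all $z\ge z_*$. We can do so with $\alpha z_*$ depending only on $h$. Put $t_*=\lceil z_*/\eta\rceil$. If $|S|\ge e^{-2z_*}n$, then $\min_Sf\le\med(f)+2t_*M$ by Lemma~\ref{lem:exp}(ii), and we are done. Assume otherwise.

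Start with $m_0=e^{z_*}|S|$ and $s_0=-(t_*+1)M-\frac12$. Since $f\ge-t_*M$ on $B(S,t_*)$, this set lies in $X_{s_0}$. Hence $|X_{s_0}|\ge m_0$ always. Given $m_i$ and $s_i$, put
\[
x_i=\log\frac{m_i}{|S|},\qquad y_i=\log\frac n{m_i},\qquad z_i=\min\{x_i,y_i\}.
\]
If $y_i<z_*$, stop and let $J=i$. Otherwise $z_i\ge z_*$, and we set
\[
r_i=\lceil\beta z_i\rceil,\quad\Delta_i=\lceil Me^{-\alpha z_i}\rceil,\quad m_{i+1}=e^{\alpha z_i}m_i,\quad s_{i+1}=s_i-3\Delta_i.
\]
Note that $r_i\le2\beta z_i$ and $\sigma_i:=\Delta_i/M\ge e^{-\alpha z_i}$. At each step $x_i$ increases, and $y_i$ decreases, by at least $1$.

Suppose that $i<J$ and $|X_{s_i}|\ge m_i$. As $e^{3\alpha z_i}m_i\le ne^{-(1-3\alpha)y_i}\le n/2$, Lemma~\ref{lem:exp}(i) gives
\[
|B(X_{s_i},r_i)|\ge e^{3\alpha z_i}m_i\ge200\beta z_ie^{2\alpha z_i}m_i\ge100r_im_{i+1}/\sigma_i.
\]
Also $\sigma_i^2\ge e^{-z_i/4}$ and $2^{7dr_i}\le2^{0.35z_i}\le e^{z_i/4}$. By Proposition~\ref{prop:growth},
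\[
\P\big(|X_{s_i}|\ge m_i,\ |X_{s_{i+1}}|<m_{i+1}\big)\le8\exp(-e^{-z_i/2}m_i)\le8\exp(-e^{x_i/2}|S|).
\]
Since $x_i\ge z_*+i\ge100+i$, these probabilities sum to less than $\frac12e^{-|S|}$. Outside these events,
\[
|\{f>s_J\}|\ge|X_{s_J}|\ge m_J>(1+h)^{-t_*}n,
\]
and Lemma~\ref{lem:exp}(ii) gives $\med(f)>s_J-t_*M$.

It remains to bound $s_0-s_J$. For $i<J$, both $x_i$ and $y_i$ lie between $1$ and $\log(n/|S|)$. Each step multiplies $x_i$ by $1+\alpha$ or multiplies $y_i$ by $1-\alpha$. Thus $J\le2+4\alpha^{-1}\log\log(n/|S|)$. Moreover, $\sum_{i<J}e^{-\alpha z_i}\le2\sum_{j\ge0}e^{-\alpha j}\le4/\alpha$. Hence
\[
s_0-s_J\le3J+12M/\alpha\le C\big(M+\log\log(3n/|S|)\big).\qedhere
\]
\end{proof}

Since $\min_{B(v,t)}f\ge f(v)-tM$, applying Theorem~\ref{thm:sets} to $f$ and to $-f$ with $S=B(v,t)$ proves \eqref{eq:upper}.

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Let $U=\{f>\med(f)+tM+C_1(M+t)\}$ for a large constant $C_1$, and let $b=b_t$. If $b>n/2$, then $U$ is empty. Otherwise $(1+h)^t\le b\le(d+1)^t$. Put $k=\lceil ne^{-b/2}\rceil$ and $D=(d+1)^{2t}\le b^C$.

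If $|U|>(k-1)D$, then $U$ contains $k$ vertices whose balls of radius $t$ are disjoint. The union $S$ of these balls has $|S|\ge kb$, so $\log\log(3n/|S|)\le C(t+1)$. By Theorem~\ref{thm:sets} and a union bound,
\[
\P\big(|U|>(k-1)D\big)\le\binom nke^{-kb}\le e^{(1-b/2)k}.
\]
Thus $\E|U|/n\le(D+e)e^{-b/2}\le\frac12e^{-b/4}$ when $t$ is at least a constant $t_1$. We may assume that $(1+h)^{t_1}\ge4$. Now apply this bound to $f$ and $-f$ with $t+t_1$ in place of $t$, noting that $b_{t+t_1}>n/2$ or $b_{t+t_1}\ge4b_t$.
\end{proof}

\section{Lower bounds and the range}\label{sec:lower}

As in \cite{BYY,IP}, we build peaks in small balls. Working with $|f-\frac12|$, and with slopes tending to $M$, gives the sharp constant.

\begin{lemma}[peaks]\label{lem:peak}
Let $G$ be a $(d,h)$-expander, let $B=B(v,t)$ satisfy $|B|\le n/2$, and let $(t+2)M\le y\le\infty$. Let $f$ be uniform among the integer-valued $M$-Lipschitz functions for which $a=|f-\frac12|$ is at most $y$ and takes given feasible values outside $B$. Then $\P(a(v)>(t-1)M)\ge e^{-C|B|}$.
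\end{lemma}
\begin{proof}
Put $\ell_0=\frac12$ and $\ell_j=\ell_{j-1}+M-\lfloor M/j^2\rfloor$. For $0\le j\le t+1$, let $\cE_j$ be the event that $a\ge\ell_j$ on $B(v,t+1-j)$. Then $\cE_0$ always holds, and $\cE_{t+1}$ implies $a(v)>(t-1)M$.

Let $j\ge1$ and $u\in B(v,t+1-j)$. Condition on $a$ off $u$, and suppose that $a\ge\ell_{j-1}$ at all neighbors of $u$. The possible values of $a(u)$ are at most $2M+1$ consecutive half-integers, the largest of which is at least $\ell_{j-1}+M$. By (R1), their probabilities are within a factor $2^d$ of each other. So $a(u)\ge\ell_j$ with conditional probability at least $2^{-d}/(3j^2)$.

Imposing these inequalities one vertex at a time gives
\[
\P(\cE_j)\ge\P(\cE_{j-1})\,(3\cdot2^dj^2)^{-|B(v,t+1-j)|}.
\]
The lemma follows, since $|B(v,t+1-j)|\le(1+h)^{1-j}|B|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Fix an integer $\kappa$ with $(1+h)^\kappa\ge4$, and let $B=B(v,t+\kappa+2)$. Then $|B|\le C|B(v,t)|$, so $|B|<n/4$ if $c$ is small. Let $\Omega$ be the set of $M$-Lipschitz $f\colon V\to\Z$ with $|f-\frac12|\le(\kappa+1)M$ at more than $n/2$ vertices outside $B$.

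Every $f\in\Omega$ has $|\med(f)-\frac12|\le(\kappa+1)M$. By Lemma~\ref{lem:exp}(ii), every $f$ with $|\med(f)-\frac12|\le M$ lies in $\Omega$. So each class has between $2M$ and $2(\kappa+2)M$ members in $\Omega$.

By Lemma~\ref{lem:peak}, at least an $e^{-C|B|}$ fraction of $\Omega$ satisfies $|f(v)-\frac12|>(t+\kappa+1)M$, and hence $|f(v)-\med(f)|>tM$. The fraction of classes with the latter property is thus at least $e^{-C|B|}/(\kappa+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
By enlarging $C$, we may assume that $n$ is large. For a suitable constant $j$, all balls of radius $r_++j$ have at least $4\log n$ vertices. By \eqref{eq:upper}, the upper bound fails with probability at most $n^{-3}$.

For the lower bound, let $t=r_--j$ with $j$ a large constant. We may assume $t\ge2$. Balls of radius $t$ have at most $(1+h)^{1-j}\log n$ vertices. So the bound in Lemma~\ref{lem:peak} is at least $n^{-1/2}$, and we can greedily choose at least $n/\log^2n$ disjoint such balls. Let $Z(y)$ count the $M$-Lipschitz $f\colon V\to\Z$ with $|f-\frac12|\le y$ everywhere. Applying the lemma in each ball,
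\[
Z\big((t-1)M\big)\le e^{-\sqrt n/\log^2n}\,Z\big((t+2)M\big).
\]
Each class contributes at most $2(t+2)M$ to $Z((t+2)M)$. Each class with $\max f-\min f\le(2t-3)M$ contributes at least $M$ to $Z((t-1)M)$. Such classes therefore have total probability at most $2(t+2)e^{-\sqrt n/\log^2n}\le n^{-3}$.
\end{proof}

\section{An expander with large fluctuations}\label{sec:example}

In this section $M=1$, and we prove Theorem~\ref{thm:example}. The graph is a chain of about $\log\log n$ blocks, on which $f$ is centered alternately at an integer and at a half-integer. Consecutive centers must then differ, and the signs of the differences turn out to be independent.

\subsection{The construction}

Let $H_0$ be a single vertex $v$, with $m_0=1$ and $P_0=\{v\}$. For $1\le i\le k$, let $R_i=4^i$ and $m_i=16^{R_i}$. Let $H_i$ be a $3$-regular graph on $m_i$ vertices in which at least $h_0|A|$ edges leave every set $A$ with $|A|\le3m_i/4$. Such graphs exist for an absolute constant $0<h_0\le1$, see~\cite{HLW}.

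Choose $Q_i\subseteq V(H_i)$ with $|Q_i|=|P_{i-1}|\le2^{R_i}$. At most $8^{R_i}\le m_i/4$ vertices of $H_i$ are within distance $R_i$ of $Q_i$. So we can choose $P_i\subseteq V(H_i)$, of odd size $m_i/2+1$, at distance more than $R_i$ from $Q_i$. Let $H$ be the disjoint union of $H_0,\dots,H_k$, together with a perfect matching between $P_{i-1}$ and $Q_i$ for each $i$. Its maximum degree is $4$.

Let $q$ be a large absolute constant. Form $G'$ from $H$ as follows.
\begin{itemize}
\item Replace each $x\in V(H_i)$ by a clique $U_x$, of size $q$ if $i$ is odd and of size $1$ if $i$ is even.
\item Join $U_x$ completely to $U_y$ for each edge $xy$ of $H$.
\item For even $i$ and each edge $xy$ of $H_i$, add $q$ \emph{satellites}, each adjacent only to $x$ and $y$.
\end{itemize}
Let $G_i$ be the part of $G'$ coming from $H_i$. All degrees in $G'$ are at most $5q$.

Fix an odd $d\ge5q$. From the complete graph on $d+2$ vertices, delete the edges of a path $xzy$ and of a perfect matching on the other $d-1$ vertices. Then $z$ has degree $d-1$ and all other degrees are $d$. Attach copies of this graph to $G'$, each by one edge at $z$, to obtain a $d$-regular graph $G$. It has $n=\Theta(m_k)$ vertices, so $k=\Theta(\log\log n)$.

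\begin{claim}\label{cl:expander}
The graph $G$ is a $(d,h)$-expander whose non-trivial eigenvalues lie in $[-\lambda,\lambda]$, with $h>0$ and $\lambda<d$ independent of $k$.
\end{claim}
\begin{proof}
Consider a cut of $H$ with $j$ edges. In total, at most $j/h_0$ vertices lie on the minority side of their own block. Suppose the majority sides of $H_{i-1}$ and $H_i$ differ. Then each matching edge between them is cut or has a minority endpoint, so $m_{i-1}/2\le2j/h_0$. Taking the largest such $i$, if any, we see that all but $9j/h_0$ vertices lie on the majority side of $H_k$.

The graph $G$ splits into connected pieces of bounded size indexed by $V(H)$, with an edge between the pieces of any two adjacent vertices. A cut of $G$ with $j$ edges splits at most $j$ pieces. Moving these to one side gives a cut of $H$ with at most $5j$ edges. So one side of the original cut has $O(j)$ vertices. This gives $h$, and Cheeger's inequality bounds the second eigenvalue away from $d$.

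Finally, every vertex of $G$ lies in a triangle. If $\mathbf A$ is the adjacency matrix, then $\mathbf A^3-I$ has non-negative entries and row sums $d^3-1$. So every eigenvalue $\theta$ satisfies $\theta^3\ge2-d^3$.
\end{proof}

\subsection{The centers of the blocks}

Normalize $f(v)=0$. Every Lipschitz function on $G'$ has the same number of extensions to $G$, so $f|_{G'}$ is uniform. We work on $G'$ until the last step.

For $x\in V(H)$, put $g(x)=\frac12(\max_{U_x}f+\min_{U_x}f)$. Call $s\in\frac12\Z$ \emph{natural} for block $i$ if $2s\equiv i\pmod 2$. An edge $xy$ of $H_i$ \emph{straddles} $s$ if $s$ lies in the closed interval between $g(x)$ and $g(y)$.

\begin{claim}\label{cl:straddle}
Let $i\ge1$ and let $s\in\frac12\Z$ be unnatural for block $i$. For every set $F$ of edges of $H_i$, the probability that all of them straddle $s$ is at most $\delta^{|F|}$, where $\delta=\delta(q)\to0$ as $q\to\infty$.
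\end{claim}
\begin{proof}
Let $a=|f-s|$. Its law gives weight $2$ to each free cluster.

Suppose that $i$ is even, so $s\in\Z+\frac12$. If $xy$ straddles $s$, then $a=\frac12$ at $x$, at $y$ and at their satellites. Condition on $a$ off these satellites, with $a(x)=a(y)=\frac12$. Any $j$ of the satellites may be raised to $\frac32$, losing at most $j+1$ free clusters. So the conditional probability that none is raised is at most
\[
\Big(\sum_j\binom qj2^{-j-1}\Big)^{-1}=2(2/3)^q.
\]
Applying this to each edge of $F$ in turn gives the bound $(2(2/3)^q)^{|F|}$.

Suppose that $i$ is odd, so $s\in\Z$. For an edge $xy$, the function $f$ takes at most two consecutive values on the clique $U_x\cup U_y$. Hence, if $xy$ straddles $s$, then $a\equiv0$ on $U_x$ or on $U_y$. Condition on $a$ off $U_x$. If $a\equiv0$ on $U_x$ is possible, then so are all $2^q$ patterns of zeros and ones. Each loses at most $4$ free clusters, since in each neighboring clique the vertices with $a\ne0$ lie in one cluster. So $a\equiv0$ on $U_x$ has conditional probability at most $2^{4-q}$. As $F$ contains a matching of size at least $|F|/5$, we obtain the bound $(2^{5-q})^{|F|/5}$.
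\end{proof}

Let $s_i$ be the median of $g$ on $P_i$, so that $s_0=f(v)$. Let $\cG_i$ be the event that $s_i$ is natural for block $i$ and that no $|f-s_i|$-open path in $G_i$ joins $\bigcup_{x\in Q_i}U_x$ to $\bigcup_{x\in P_i}U_x$. Put $\cG=\cG_1\cap\dots\cap\cG_k$.

\begin{claim}\label{cl:good}
If $q$ is large enough, then $\P(\cG)\ge\frac12$.
\end{claim}
\begin{proof}
Call $A\subseteq V(H_i)$ \emph{relevant} if $m_i/4\le|A|\le3m_i/4$, or if $A$ is connected and $R_i\le|A|\le3m_i/4$. Consider the event that, for some relevant $A$ and some unnatural $s$, all edges of $H_i$ leaving $A$ straddle $s$. Since $|g|\le2m_i$ on $H_i$, Claim~\ref{cl:straddle} bounds its probability by
\[
5m_i\Big(2^{m_i}\delta^{h_0m_i/4}+m_i\sum_{j\ge R_i}(9\delta^{h_0})^j\Big).
\]
As $m_i=16^{R_i}$, this is at most $2^{-i-1}$ for all $i\ge1$ once $\delta$ is small. We show that $\cG_i$ holds outside this event.

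Each of $\{g\le s_i\}$ and $\{g\ge s_i\}$ contains at least $m_i/4$ vertices of $H_i$. So there is a set $A$ with $m_i/4\le|A|\le3m_i/4$ such that $g\le s_i$ on $A$ and $g\ge s_i$ on the rest of $H_i$. All edges leaving $A$ straddle $s_i$. Hence $s_i$ is natural.

Suppose that there is an open path as in the definition of $\cG_i$. By symmetry, assume $f>s_i$ on it. Then $g(x)>s_i$ for every clique $U_x$ that it visits. For even $i$ this is immediate. For odd $i$, each of its edges has an endpoint with $f\ge s_i+\frac32$, so $f\ge s_i+\frac12$ on the cliques of both endpoints.

Thus $\{g>s_i\}$ has a component $A$ in $H_i$ with $R_i\le|A|\le3m_i/4$. All edges leaving $A$ straddle the unnatural value $s_i+\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $f\in\cG$, define $\rho_i(f)$ by replacing $f$ with $2s_i-f$ on all $|f-s_i|$-clusters that meet $G_0\cup\dots\cup G_{i-1}$. Here we regard functions modulo constants. By Lemma~\ref{lem:refl}, the result is Lipschitz. By $\cG_i$, the reflected clusters avoid the cliques of $P_i$, and hence all later blocks.

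So $\rho_i$ preserves $s_i$ and $|f-s_i|$, fixes the later blocks, and reflects the earlier blocks entirely. It therefore preserves every $\cG_j$ and is an involution of $\cG$. It negates $Y_1,\dots,Y_i$ and fixes $Y_{i+1},\dots,Y_k$, where $Y_j=s_{j-1}-s_j\in\Z+\frac12$.

These maps generate all sign changes. Given $\cG$ and $|Y_1|,\dots,|Y_k|$, the terms of $f(v)-s_k=\sum_jY_j$ thus have independent uniform signs, and each has absolute value at least $\frac12$. The second moment of this sum is at least $k/4$, and its fourth moment is at most three times the square of the second. By Claim~\ref{cl:good} and the Paley--Zygmund inequality,
\[
\P\big(|f(v)-s_k|\ge\sqrt k/4\big)\ge\frac3{32}.
\]
Considering the case where all signs are positive, we also get
\[
\P\big(f(v)-s_k\ge k/2\big)\ge2^{-k-1}\ge\frac1{\log n}.
\]
Finally, each of $\{f\ge s_k\}$ and $\{f\le s_k\}$ has at least $m_k/4=\Omega(n)$ vertices. By Claim~\ref{cl:expander} and Lemma~\ref{lem:exp}(ii), the median of $f$ on $G$ is $s_k+O(1)$.
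\end{proof}

\section{Random regular graphs}\label{sec:random}

In a random regular graph, the neighbors of a fixed set are random vertices, and a random vertex is unlikely to be high. To use this we need Daykin's inequality, a case of the four functions theorem~\cite{AD}. It states that finite families $\mathcal A,\mathcal B\subseteq\Z^V$ satisfy
\begin{equation}\label{eq:daykin}
|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B|\,|\mathcal A\wedge\mathcal B|,
\end{equation}
where $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ consist of the pointwise maxima and minima of pairs from $\mathcal A\times\mathcal B$.

\begin{lemma}\label{lem:box}
Let $G'$ be a finite multigraph and $T$ a set of vertices meeting each of its components. For $x\in\Z^T$, let $\cN(x)$ be the set of integer-valued $M$-Lipschitz functions $g$ on $G'$ with $x-M\le g\le x$ on $T$. Then $|\cN(x)|\le|\cN(0)|$.
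\end{lemma}
\begin{proof}
The integer $|\cN(x)|$ is bounded in $x$. It is unchanged by adding a constant to $x$, and also by negating $x$, through the map $g\mapsto-M-g$. By \eqref{eq:daykin}, the pointwise maximum of two maximizers is a maximizer.

Take a maximizer $x$ with $\min x=0$ and with $j=\max x$ as small as possible. Then $\max\{x,j-x\}$ is a maximizer with values in $[j/2,j]$. This forces $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We generate $G$ by a uniformly random pairing of $d$ half-edges at each vertex. The result is simple with probability at least $c$, and is uniform given that it is simple~\cite{Bo}. Call $G$ \emph{good} if it is a simple $(d,h)$-expander.

It suffices to prove the bound $e^{-2k}$ for even $k\le n/2$. We show that for every fixed set $A$ of $k$ vertices and every integer $K\ge1$,
\begin{equation}\label{eq:fixedA}
\P\big(G\text{ is good},\ \min_Af>\med(f)+(K+3)M\ \big|\ G[A]\big)\le2\big(C(1+h)^{-K/2}\big)^j.
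\end{equation}
Here we condition on the pairs inside $A$, and $2j$ is the number of edges leaving $A$, which is even. If $G$ is good, then $j\ge hk/2$. The expected number of connected $k$-sets containing $v$ is at most $d^{2k}$. So summing \eqref{eq:fixedA} over such sets, with $K$ a large constant, proves the theorem.

Given the pairs inside $A$, the graph $G$ can be generated as follows. Sample a uniform pairing $G'$ on $V'=V\setminus A$. Choose a uniformly random sequence of $j$ distinct edges $u_iu_i'$ of $G'$, with random orientations. Cut them, and attach their ends in order to the $2j$ unpaired half-edges of $A$. Let $T$ be the set of these ends. In Steps 1--3, $G'$ and the chosen edges are fixed, and $G$ is good. In particular, $T$ meets every component of $G'$.

\medskip\noindent\textbf{Step 1: lowering the boundary values.}
Normalize $\min_{A\cup T}f=0$ and condition on $f|_{A\cup T}$. Then $f|_{V'}$ is uniform on a set $\cL$ of Lipschitz functions on $G-A$ with given non-negative values on $T$. The event in \eqref{eq:fixedA} implies the decreasing event $\cD$ that at least $n/2$ vertices of $V'$ have value less than $-(K+2)M$.

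Let $\cN=\cN(0)$ be as in Lemma~\ref{lem:box}. This set is the same for $G'$ and for $G-A$, since the cut edges have both ends in $T$. We have $(\cL\cap\cD)\vee\cN\subseteq\cL$ and $(\cL\cap\cD)\wedge\cN\subseteq\cN\cap\cD$. By \eqref{eq:daykin}, the probability $p(G)$ of our event on the graph $G$ satisfies
\[
p(G)\le|\cN\cap\cD|/|\cN|.
\]

\medskip\noindent\textbf{Step 2: the numerator.}
Let $\Omega$ be the set of integer-valued $M$-Lipschitz functions $g$ on $G'$ with
\begin{equation}\label{eq:Omega}
|\{|g|>(r+1)M\}|\le(1+h)^{-r}n\qquad\text{for all integers }r\ge0.
\end{equation}
It is finite and non-empty, and depends only on $G'$. Let $\Omega_T$ consist of its members with $g>(K+1)M$ on $T$.

A function $g\in\cN\cap\cD$, extended by $0$ on $A$, is $M$-Lipschitz on $G$ and has an integer median $\mu<-(K+2)M$. By Lemma~\ref{lem:exp}(ii), the $M$ functions $g-\mu+i$ with $0\le i<M$ lie in $\Omega_T$. Each function has at most $M+1$ translates in $\cN$. Hence $|\cN\cap\cD|\le2|\Omega_T|$.

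\medskip\noindent\textbf{Step 3: the denominator.}
Let $g$ be uniform in $\Omega$, and put $\xi_u=\lceil g(u)/M\rceil$ and $w_u=3\,\E_g(1+|\xi_u|)^2\ge1$. We have $\sum_{x\in\Z}(1+|x|)^{-2}<3$. By the inequalities of Gibbs and Jensen, the entropy of $\xi_u$ is therefore at most $\log w_u$.

By Lemma~\ref{lem:box}, each value of $(\xi_u)_{u\in T}$ has probability at most $|\cN|/|\Omega|$. Subadditivity of entropy now gives $|\Omega|/|\cN|\le\prod_{u\in T}w_u$. Altogether,
\begin{equation}\label{eq:pG}
p(G)\le2\,\E_g\prod_{i=1}^jw_{u_i}w_{u_i'}\one_{\{g(u_i)>(K+1)M\}}.
\end{equation}

\medskip\noindent\textbf{Step 4: averaging over the cut edges.}
Fix $G'$ and $g\in\Omega$. By \eqref{eq:Omega} and Jensen's inequality, $\sum_uw_u^4\le Cn$. Also $g>(K+1)M$ on at most $(1+h)^{-K}n$ vertices. Each end of a uniformly random oriented edge of $G'$ is uniform in $V'$, and $|V'|\ge n/2$. By H\"older's inequality, each factor in \eqref{eq:pG} thus has mean at most $C(1+h)^{-K/2}$.

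The law of $j$ distinct random edges has density at most $e^j$ with respect to that of $j$ independent ones. Averaging \eqref{eq:pG} therefore gives \eqref{eq:fixedA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
With probability tending to $1$, the graph $G$ is a $(d,h)$-expander and every ball of radius $\lfloor\frac15\log_{d-1}n\rfloor$ contains at most one cycle \cite[Lemma~2.1]{LS}. Then $|B(v,t)|=\Theta((d-1)^t)$ for all $v$ and all $t=O(\log\log n)$. In particular $r_-=\log_{d-1}\log n+O(1)$, and Corollary~\ref{cor:range} gives the lower bound.

By Theorem~\ref{thm:random} and a union bound, with probability tending to $1$ the set $\{f>\med(f)+CM\}$ contains no ball with at least $2\log n$ vertices. Hence $\max f\le\med(f)+M\log_{d-1}\log n+O(M)$. The same holds for $-f$.
\end{proof}

\section{Summary and future work}\label{sec:sum}

On every bounded-degree expander and for every $M$, a deviation of $tM$ at a vertex $v$ has probability $\exp(-\Theta(|B(v,t)|))$, up to a shift of $O(M+\log\log n)$ in the deviation. The shift cannot be reduced in general. It is $O(M)$ for real-valued functions and on random regular graphs. Several questions remain open.

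The example of Section~\ref{sec:example} is very inhomogeneous. Does \eqref{eq:upper} hold without $\log\log n$ on vertex-transitive expanders, or on expanders of large girth? In the transitive case, Corollary~\ref{cor:typical} gives this with $t(M+C)$ in place of $tM$. The example also has $M$ much smaller than $d$. Can the term be removed on all $(d,h)$-expanders once $M\ge M_0(d,h)$? We have shown this only for $M\ge\log\log n$.

Finally, the constant in Theorem~\ref{thm:sets} grows linearly with $d$. It would be interesting to know whether, for regular graphs with $\lambda_2\le(1-\delta)d$, it can be taken to depend on $\delta$ alone.

\end{document}
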